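\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\def\surf{\mathbf{S}}
\def\TT{\mathbf{T}}
\def\PP{\mathbf{P}}
\def\MM{\mathbf{M}}
\def\LL{\mathcal{L}}
\def\tg{\widetilde{\gamma}}
\def\op{\mathrm{op}}
\renewcommand{\k}{\mathbf{k}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\coker}{\operatorname{coker}}

\begin{document}

\title{Skew-gentle modules via geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

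\begin{abstract}
We give a short, self-contained proof of the theorem of He, Zhou and Zhu which
models modules over a skew-gentle algebra by tagged curves. Permissible curves
are the geodesics of a hyperbolic orbifold, and homomorphisms between their
modules are the solutions of one triangular linear system. Indecomposability,
the description of the Auslander-Reiten translation and the
intersection-dimension formula are all deduced from this system. The proof
works over any field and uses no classification of modules.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A skew-gentle algebra \cite{GP} arises from a gentle algebra when some
square-zero loops are turned into idempotents. Modules over gentle algebras were
modelled by curves on surfaces by Baur and Coelho Sim\~oes \cite{BS}, and
Qiu and Zhou \cite{QZ} used tagged curves for the skew-gentle algebras which
come from triangulations of punctured surfaces. He, Zhou and Zhu found the
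following common generalization. Its terms are recalled in \S\ref{sec:alg}.

\begin{thmx}[{\cite[Theorem~A]{HZZ}}]\label{thm:A}
Skew-tiling algebras are skew-gentle, and every skew-gentle algebra $A$ is the
skew-tiling algebra of an admissible partial triangulation $\TT$ of a punctured
marked surface $\surf$ with the following properties.
\begin{enumerate}
\item The modules $M(\gamma,\kappa)$ of the tagged permissible curves, taken up
to inverse, are indecomposable and pairwise non-isomorphic. Thus $M$ is a
bijection onto a class $\mathcal S$ of indecomposable $A$-modules.
\item If $M(\gamma,\kappa)$ is not projective, then
$\tau M(\gamma,\kappa)\cong M(\rho(\gamma,\kappa))$, where $\rho$ is the tagged
rotation.
\item If $M_i=M(\gamma_i,\kappa_i)$ for two tagged permissible curves, possibly
equal, then
\[
\Int((\gamma_1,\kappa_1),(\gamma_2,\kappa_2))
=\dim_\k\Hom(M_1,\tau M_2)+\dim_\k\Hom(M_2,\tau M_1).
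\]
\end{enumerate}
\end{thmx}

The proof in \cite{HZZ} translates curves into words. It then relies on the
classification of representations of clans \cite{B,CB2,De} and on Gei\ss's
description of their homomorphisms and Auslander-Reiten translates \cite{G1},
which it compares with the geometry case by case. Gei\ss{} \cite{G2} later gave
a more convenient description of the homomorphisms in characteristic different
from $2$, built on the classification in \cite{CB2}; it is applied to curves in
\cite{GLW}. Orbifold models of cluster and derived categories appear in
\cite{AP,AB,LSV}, and an intersection formula in the derived category is proved
in \cite{QZZ}.

Our proof uses none of these results. It needs only plane hyperbolic geometry
and the formula $\tau=D\Tr$, and it has three steps.

First, we regard punctures as cone points of order two and show that permissible
curves are geodesics (Lemma~\ref{lem:straight}). The proof is to look at the
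farthest cone point which is passed on the wrong side.

Second, we write down the linear equations for a homomorphism. In a suitable
grading, their leading terms are the familiar equations for string modules.
Because two geodesics meet at most once, every solution of the leading equations
extends to a true solution (Proposition~\ref{prop:hom}). This computes all Hom
spaces and gives (1).

Third, we slide the ends of a curve halfway along the boundary. The resulting
curve encodes a projective presentation, whose transpose gives (2). The same
curves turn the Hom formula into (3).

Several ingredients have earlier sources. The leading equations are those of
Crawley-Boevey's graph maps \cite{CB1}. Our open chains and positive pairs play
the roles of the real and long h-lines of Gei\ss, who matched the two
combinatorially \cite{G2}; the dimension formula for $\Hom$ is, in the language
of words, his \cite{G1}. Lemma~\ref{lem:straight} is a metric form of the
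uniqueness of curves without kinks, proved with the diamond lemma in \cite{GL}
and for words in \cite{G2,Ha}. Hyperbolic structures of the kind we use occur in
\cite{Ch}. The half-slid curves are the accordions of \cite{PPP}, and their
crossings are the kisses of \cite{BDMTY,PPP}, used for skew-gentle algebras in
\cite{G2,GLW}. What we contribute is the farthest point argument, the graded
lifting argument, and the derivation of the whole theorem from these two.
We do not treat the further results of \cite{HZZ} on middle terms of almost
split sequences and on support $\tau$-tilting modules.

In \S\ref{sec:alg} we recall the definitions and construct the surface. Parts
(1), (2) and (3) are proved in \S\ref{sec:mod}, \S\ref{sec:tau} and
\S\ref{sec:int} respectively, and \S\ref{sec:ex} contains an example.

Throughout, $\k$ is an arbitrary field, paths are composed from right to left,
modules are finite dimensional representations of the bound quiver, and
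$D=\Hom_\k(-,\k)$.

\section{Skew-gentle algebras and tagged curves}\label{sec:alg}

\subsection{Skew-gentle and skew-tiling algebras}

Let $Q$ be a finite quiver and $I$ a set of paths of length two. The pair
$(Q,I)$ is \emph{gentle} if at most two arrows start and at most two arrows end
at each vertex, and each arrow has, on either side, at most one continuation in
$I$ and at most one not in $I$. Choose some loops $\epsilon$ with
$\epsilon^2\in I$. Call them \emph{special}, call the other arrows
\emph{ordinary}, and replace each such relation $\epsilon^2$ by
$\epsilon^2-\epsilon$. The resulting algebra is \emph{skew-gentle} if it is
finite dimensional. A special loop occurs in no relation but its own. So the
paths with no subpath in $I$ form a basis, and the ordinary arrows generate a
nilpotent ideal.

A \emph{punctured marked surface} $\surf=(S,\MM,\PP)$ is a compact oriented
surface $S$ with boundary, a finite set $\MM\subset\partial S$ of marked points,
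and a finite set $\PP$ of interior punctures. \emph{Curves} have their endpoints
in $\MM\cup\PP$, otherwise avoid $\partial S\cup\PP$, and are neither
contractible nor homotopic to a boundary segment. They are taken up to homotopy
and inverse. An \emph{admissible partial triangulation} $\TT$ is a set of
non-crossing simple curves, called \emph{arcs}, with endpoints in $\MM$, such
that each puncture lies in a once-punctured monogon of $\TT$. The edge of such a
monogon is a \emph{special} arc. We need four types of regions:
\begin{itemize}
\item[(I)] polygons with at least three sides;
\item[(II)] monogons around one unmarked boundary component;
\item[(III)] digons around one unmarked boundary component;
\item[(IV)] once-punctured monogons.
\end{itemize}

The \emph{skew-tiling algebra} $\Lambda^\TT$ has a vertex for each arc, and an
arrow $i\to j$ for each angle leading anticlockwise from the arc $i$ to the arc
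$j$. A path $\beta\alpha$ through $j$ is a relation when the two angles sit at
different ends of $j$, or equivalently on the same side of $j$. The relation is
$\beta\alpha=0$, except that the angle $\epsilon$ of a once-punctured monogon
satisfies $\epsilon^2=\epsilon$.

The next proof is the usual ribbon graph construction, cf. \cite{BS,OPS,PPP}.

\begin{proposition}\label{prop:surface}
Every $\Lambda^\TT$ is skew-gentle. Every skew-gentle algebra is isomorphic to
some $\Lambda^\TT$ for which all regions have types \textup{(I)--(IV)}.
\end{proposition}

\begin{proof}
An arc has two ends, and at each end at most one arrow arrives and at most one
leaves. This gives the gentle conditions. A path without relations moves
anticlockwise around a single marked point, so there are finitely many.

Conversely, at each vertex of $Q$, pair an incoming arrow $\alpha$ with an
outgoing arrow $\beta$ when $\beta\alpha\notin I$. If two arrows leave the
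vertex, then every incoming arrow is paired with one of them, and dually. Hence
the arrows at the vertex fit into two \emph{slots}, each holding at most one
incoming and one outgoing arrow, so that $\beta\alpha\notin I$ exactly when
$\alpha$ and $\beta$ share a slot. Each arrow leads from a slot to a slot. As the
algebra is finite dimensional, the arrows arrange the slots in linear sequences
rather than cycles.

For each sequence take a half-disc with a marked point at its centre, and draw
the slots as radii in anticlockwise order. Join the two radii of each vertex
through a band, respecting orientations. We get a surface with arcs whose angles
are the arrows of $Q$. Each region is either a polygon with one boundary segment,
or an $n$-gon of arcs around an unmarked boundary component. If a region of the
first kind is a digon, add a marked point to its boundary segment. Cap a region
of the second kind with a disc if $n\geq3$, and with a punctured disc if $n=1$
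and its angle is a special loop. Every special loop is the angle of such a
monogon, since it joins the two slots of its vertex. All regions now have types
(I)--(IV), so no arc is trivial and no two are homotopic.
\end{proof}

From now on $A=\Lambda^\TT$, where $\TT$ is any admissible partial triangulation
with regions of types (I)--(IV). We may assume that $S$ is connected.

\subsection{Tagged permissible curves}

Curves are drawn in minimal position with respect to $\TT$, which cuts them into
\emph{segments} at their \emph{crossings}. A segment which cuts off an angle of
a region is a \emph{left} or \emph{right turn}, according to the side on which it
has the vertex of the angle. A left turn between two arcs runs along an arrow,
and a right turn runs against one. Let $G$ be the quotient of
$\pi_1(S\setminus\PP)$ by the squares of the loops around the punctures.

\begin{definition}[\cite{HZZ}]
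A curve $\gamma$ is \emph{permissible} if it crosses an arc and satisfies the
following conditions.
\begin{itemize}
\item[(T1)] Followed towards its endpoint, each end segment either runs straight
to the puncture of a region of type (IV), or lies in a region of type (I)--(III)
and runs parallel to the side which is adjacent on the left to the arc just
crossed, up to the far end of that side.
\item[(T2)] All other segments are turns.
\item[(P1)] $\gamma$ can be drawn so that no self-intersection cuts out a
once-punctured monogon, that is, a loop freely homotopic to a simple loop around
a puncture. A common marked endpoint counts as a self-intersection.
\item[(P2)] If both endpoints are punctures, then the completion of $\gamma$,
the closed curve running once around it, is not a proper power in $G$.
\end{itemize}
A \emph{tagged curve} $(\gamma,\kappa)$ has a tag $0$ or $1$ at each end which
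is a puncture.
\end{definition}

The crossing next to an end at a puncture is called a \emph{tagged crossing}
$x$, and $\kappa_x$ denotes its tag. The other crossings with special arcs come
in \emph{passages} $(u,v)$, where a left turn in the monogon leads from $u$ to
$v$.

\begin{construction}\label{cons}
Let $(\gamma,\kappa)$ be a tagged curve satisfying (T2), and let
$\theta\in\{0,1\}$. The module $M^\theta(\gamma,\kappa)$ has as basis at the
vertex $i$ the crossings of $\gamma$ with $i$. An ordinary arrow $\alpha$ sends
$x$ to $x'$ if a segment of $\gamma$, read as a left turn, runs along $\alpha$
from $x$ to $x'$. It kills the other crossings. A special loop acts on passages
and tagged crossings by
\[
\epsilon u=\theta u+v,\qquad \epsilon v=(1-\theta)v,\qquad
\epsilon x=\kappa_x x.
\]
We put $M(\gamma,\kappa)=M^0(\gamma,\kappa)$. This is the module of \cite{HZZ}.
The variant $M^1$ will appear when we dualize.
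\end{construction}

The \emph{tagged rotation} $\rho(\gamma,\kappa)=(\rho(\gamma),1-\kappa)$ changes
all tags and moves each marked endpoint to the next marked point on the left, as
seen when arriving at the boundary. This is the direction called clockwise in
\cite{HZZ}.

The \emph{intersection number} $\Int((\gamma_1,\kappa_1),(\gamma_2,\kappa_2))$
is a sum of two terms. The first is the number of pairs
$(t_1,t_2)\in(0,1)^2$ with $\gamma_1(t_1)=\gamma_2(t_2)$, minimized over all
representatives. The second is the number of \emph{tagged intersections}. These
are the pairs of an end of $\gamma_1$ and an end of $\gamma_2$ at the same
puncture with different tags, subject to one proviso: if the curves issuing from
these ends are homotopic, then their other ends must also lie at a puncture and
have different tags.

\section{Modules via geodesics}\label{sec:mod}

\subsection{Permissible curves are geodesics}

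Collapse each once-punctured monogon onto the radius joining its puncture to its
marked point. Realize the other regions as ideal hyperbolic polygons, with a cusp
in place of an unmarked boundary component. Glue them isometrically along the
non-special arcs, and glue each special side to itself by a half-turn. The
surface becomes a hyperbolic orbifold with a cone point of order two at each
puncture.

Its universal cover $X$ is a convex subset of the hyperbolic plane with deck
group $G$. It consists of ideal polygons, the \emph{tiles}, glued along a tree.
Each tile has at least three sides, and possibly infinitely many. We keep the
words arc, marked point and cone point for their lifts. A special arc of $X$
contains one cone point $p$, and the half-turn $s_p\in G$ exchanges its two
sides. The $s_p$ are the only nontrivial elements with a fixed point in $X$.
Marked points have trivial stabilizers, as each has a finite, linearly ordered
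set of tiles around it. A passage becomes a single crossing of a special arc of
$X$. In the direction from $u$ to $v$, it passes to the left of the cone point.

Call a curve \emph{straight} if it is homotopic, in the punctured surface, to a
geodesic with no cone point in its interior.

\begin{lemma}\label{lem:straight}
A curve satisfying \textup{(T1)} and \textup{(T2)} is permissible if and only if
it is straight.
\end{lemma}

\begin{proof}
Let $\tg$ be a lift of the curve $\gamma$. By (T1) and (T2), it never backtracks
in the tree of tiles, and the geodesic segment with the same endpoints crosses
the same arcs. Let $\ell$ be the complete geodesic containing this segment.

Suppose that $\ell$ contains two cone points. Then $G$ contains a translation
along $\ell$. Hence $\ell$ has no marked end, $\tg$ joins two cone points
$p_0,p_1$, and the cone points on $\ell$ are equally spaced. The completion of
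$\gamma$ is the translation $s_{p_0}s_{p_1}$. It is a proper power exactly when
a cone point lies between $p_0$ and $p_1$. So (P2) says: \emph{if $\ell$ contains
two cone points, then none lies in the interior of the segment.}

A straight curve therefore satisfies (P2). It also satisfies (P1), since a
forbidden loop would lift to a piece of $\ell$ joining some point to its image
under some $s_p$, and $p$ would lie inside this piece.

Now let $\gamma$ be permissible. Call a cone point $p$ \emph{wrong} if $\tg$
crosses the special arc through $p$ on one side of $p$, while $\ell$ crosses it
at $p$ or on the other side. If no point is wrong, we can straighten $\tg$ tile
by tile. Otherwise choose a wrong point $p$ whose distance $r$ from $\ell$ is
maximal. Put $\tg'=s_p\tg$ and $\ell'=s_p\ell$, and cross the arc through $p$ in
the direction in which $\tg$ passes to the left of $p$. Then $\tg'$ passes to the
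right of $p$, whereas $\ell$ lies to the right of $\ell'$, at distance $2r$. (If
$r=0$, then $\ell=\ell'$.)

Follow $\tg$ and $\tg'$ as long as they cross the same arcs and pass on the same
side of each cone point. They cover the two strands of $\gamma$ which leave the
monogon of $p$. Suppose that they end at the same marked point, or part with
$\tg$ on the right. In the universal cover of $S\setminus\PP$, the corresponding
two lifts of $\gamma$ differ by the loop around the puncture, and they have a
common endpoint or linked endpoints. Then every representative violates (P1).
Nor can they part inside a tile with $\tg$ on the left, for then $\ell$ would end
to the left of $\ell'$. So they reach a cone point $q\neq p$ such that $\tg$ ends
at $q$ or passes to its left, and $\tg'$ ends at $q$ or passes to its right.

Let $H$ be the closed half-plane to the right of $\ell$, so that $s_pH$ is the
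one to the left of $\ell'$. If $r>0$, then $p$ is the only point within distance
$r$ of both. If $r=0$, such points lie on $\ell$, and $q\notin\ell$ by (P2).
Hence $q$ has distance greater than $r$ from $H$ or from $s_pH$. In the first
case $\ell$ passes to the right of $q$, so $q$ is wrong. In the second case
$s_pq$ is wrong. Either contradicts the choice of $p$.
\end{proof}

\begin{remark}
In \cite{HZZ} the class $\mathcal S$ is described by admissible words. The word
of a curve is its sequence of segments. The first admissibility condition says
that the two strands leaving each passage part without crossing, which is all
that we used of (P1), and the second is (P2) written in letters. So the class
$\mathcal S$ here is the same as there.
\end{remark}

\subsection{Lines}

Let $\gamma$ be a straight curve which satisfies (T2) and crosses an arc. Its
\emph{lines} are the complete geodesics containing its lifts. They form one
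$G$-orbit $\LL(\gamma)$. The stabilizer of a line $\ell$ is generated by the
half-turns about the cone points on $\ell$, and the quotient of $\ell$ by it is
$\gamma$. So each cone point on $\ell$ corresponds to an end of $\gamma$ and
inherits its tag. A line has two marked ends, unless $\gamma$ joins two
punctures, in which case it has none.

Fix a lift of each arc $i$. If $i$ is special, also fix one side of the lift,
which we call \emph{outer} and which represents the outside of the monogon. The
crossings $x$ of $\gamma$ with $i$ correspond bijectively to the lines $\ell_x$
crossing this lift. For a tagged crossing, $\ell_x$ goes through the cone point
$p$. For a passage we have $\ell_v=s_p\ell_u$. These two lines are disjoint and
have no common end, and, looking outwards, $\ell_v$ is on the left of $p$ and
$\ell_u$ is on the right.

The arcs crossed by both of two lines $\ell,m$ form an interval in the tree. It
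is finite if $\ell\ne m$. Indeed, there are finitely many $G$-orbits of triples
$(\ell,m,\text{common arc})$ for two given curves. So an infinite interval would
give a translation preserving both lines.

\begin{definition}
Let $\ell$ and $m$ cross a common arc. On each side of this arc, we say that
$\ell$ is \emph{left of} $m$ if, seen from the arc, the end of $\ell$ is equal to
or to the left of the end of $m$. The pair $(\ell,m)$ is \emph{positive} if this
holds on both sides, and \emph{negative} if it holds on neither. This does not
depend on the common arc. Pairs with no common arc are neither positive nor
negative.
\end{definition}

\subsection{Homomorphisms}

We write a homomorphism between two modules as in Construction~\ref{cons} in the
form $f(x)=\sum_y f_{xy}\,y$. Here $(x,y)$ runs over the pairs of crossings of
the two curves with the same arc. We call these pairs \emph{entries}.

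\begin{proposition}\label{prop:hom}
Let $(\gamma,\kappa)$ be a tagged permissible curve, and let $(\delta,\lambda)$
be a tagged straight curve which satisfies \textup{(T2)} and crosses an arc.
\begin{enumerate}
\item The dimension of $\Hom(M^\theta(\gamma,\kappa),M(\delta,\lambda))$ is the
number of $G$-orbits of positive pairs
$(\ell,m)\in\LL(\gamma)\times\LL(\delta)$ whose tags agree at all cone points
lying on both lines.
\item If $\theta=0$, then every homomorphism has $f_{xy}=0$ unless
$(\ell_x,\ell_y)$ is positive.
\item $M^1(\gamma,\kappa)\cong M(\gamma,\kappa)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the equations.} Consider an entry $(x,y)$ and a side of its arc
which faces a region of type (I)--(III). On this side each curve continues in one
of three ways, which we order as
\[
\text{left turn}<\text{end}<\text{right turn}.
\]
Comparing coefficients in $f\alpha=\alpha f$, we find that the ordinary arrows
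impose exactly the equations
\begin{align}
f_{x'y'}-f_{xy}&=0&&\text{if both curves make the same turn, to $x'$ and $y'$,}
\tag{E1}\\
f_{xy}&=0&&\text{if the continuation of $\gamma$ exceeds that of $\delta$.}
\tag{E2}
\end{align}
At a special arc, $f$ commutes with $\epsilon$ if and only if
$f(v)=(\epsilon-\theta)f(u)$ for all passages $(u,v)$ of $\gamma$ and
$(\epsilon-\kappa_x)f(x)=0$ for all its tagged crossings $x$. With $(u',v')$ and
$y$ denoting passages and tagged crossings of $\delta$, this reads
\begin{align}
f_{vv'}-f_{uu'}&=(1-\theta)f_{uv'},\tag{E3}\\
f_{vu'}&=-\theta f_{uu'},\tag{E4}\\
f_{vy}&=(\lambda_y-\theta)f_{uy},\tag{E5}\\
f_{xu'}&=(\kappa_x-1)f_{xv'},\tag{E6}\\
f_{xy}&=0\qquad\text{if }\kappa_x\ne\lambda_y.\tag{E7}
\end{align}
We abbreviate the whole system, with the sides as displayed, to $Lf=Rf$.

\emph{Step 2: chains.} Link the two entries on the left of each equation (E1)
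and (E3). Following links means moving monotonically along $\gamma$, so the
entries fall into paths, which we call \emph{chains}. An end of a chain is
\emph{closed} if one of (E2), (E4)--(E7) sits there, and \emph{open} otherwise.
A chain is \emph{open}, or \emph{closed}, if both its ends are. The operator $L$
is a direct sum over the chains. On one chain, it is surjective unless the chain
is closed. Its kernel consists of the constants if the chain is open, and is zero
otherwise.

Give the crossings of each curve integer degrees, which are equal along ordinary
arrows and satisfy $\deg v=\deg u+1$ at passages. Let the entry $(x,y)$ have
degree $\deg y-\deg x$. This is constant on chains, and in every equation the
term on the right has degree one more than the terms on the left. So the top
degree part of a solution lies in $\ker L$, and
\begin{equation}\tag{$*$}
\dim_\k\Hom\le\text{the number of open chains}.
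\end{equation}

\emph{Step 3: counting chains.} The orbit of $(\ell_x,\ell_y)$ is constant along
a chain. To obtain the chains over the orbit of $(\ell,m)$, cut the interval of
common arcs at each special arc where $\ell$ and $m$ do not pass on the same side
of the cone point, and take the pieces modulo the stabilizer of $(\ell,m)$. The
ends of the pieces behave as follows.
\begin{itemize}
\item An end of the interval is open if and only if $\ell$ is left of $m$ there.
This is (E2), because by (T1) a curve $\gamma$ which ends in a tile does so at
the leftmost available vertex.
\item Suppose that the lines meet a cut at different points. Then the end is open
if and only if $\ell$ is on the left when we look from the chain towards the cut.
Indeed, looking inwards $u$ is on the left and $v$ on the right; the entries
$(u,v')$, $(u,y)$, $(x,v')$ are open ends, and $(v,u')$, $(v,y)$, $(x,u')$ are
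closed.
\item At a common cone point, the end is open if and only if the tags agree.
\end{itemize}

If $\ell=m$, there is a single chain, the \emph{diagonal}. The pair is positive,
and the chain is open exactly when all tags agree.

Let $\ell\neq m$ have no common cone point. Orient the interval. At its start, at
each cut and at its finish, record $+$ if $\ell$ is on the left of $m$ and $-$ if
it is on the right. A common end counts as $-$ at the start and as $+$ at the
finish. Two geodesics meet at most once, and not at all if they have a common
end. So the sign changes at most once. A chain is open if it runs from $-$ to
$+$, and closed if it runs from $+$ to $-$. Hence there is one open chain if the
pair is positive and none otherwise, and a closed chain requires a negative pair.

Finally, let $\ell\ne m$ meet at a cone point $p$. The pair is invariant under
$s_p$, so it is positive or negative. The chains are the pieces on one side of
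$p$, where the lines do not meet again. For a negative pair, the end of each
chain facing away from $p$ is closed. For a positive pair, all these ends are
open. The ends facing $p$ are then closed, except the one at $p$ itself if the
tags agree.

In summary, the number of open chains is the number in (1), open chains lie over
positive pairs, and a closed chain is diagonal or lies over a negative pair.

\emph{Step 4: solving.} Let $U$ be the set of entries which lie over positive
pairs if $\theta=0$, and over pairs that are not negative if $\theta=1$. It
contains all open chains, and $L$ is surjective on each of its non-diagonal
chains. We claim that \emph{if an entry of $U$ occurs with nonzero coefficient on
the right of an equation, then the chain on the left lies in $U$ and is not
diagonal.}

In (E5) and (E6) both entries lie over the same orbit of pairs of distinct lines,
so the claim holds. For (E3) and (E4), write $a\preceq b$ if $\ell_a$ is left of
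$\ell_b$ on the outer side, and $a\prec b$ if in addition the ends differ. Then
$v\prec u$ and $v'\prec u'$. The half-turn identifies the inner side of $(u,u')$
with the outer side of $(v,v')$. If $(u,v')$ is positive, then
\[
v\prec u\preceq v'\prec u',
\]
so $(u,u')$ is positive and not diagonal. This settles (E3) for $\theta=0$. If
$(v,u')$ is negative, then
\[
v'\prec u'\prec v\prec u,
\]
so $(u,u')$ is negative. As $(v,u')$ is never diagonal, this settles (E4) for
$\theta=1$. In the two remaining cases the coefficient is zero.

Now take an open chain of degree $n$, and let $f^{(n)}$ be its indicator function.
By the claim, we can successively choose $f^{(j)}$, for $j<n$, of degree $j$ and
supported on $U$, with $Lf^{(j)}=Rf^{(j+1)}$. There are finitely many degrees,
and $\sum_j f^{(j)}$ is a solution with top part $f^{(n)}$. These solutions are
linearly independent, so by $(*)$ they form a basis. This proves (1) and (2).

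For (3), take $\theta=1$ and $(\delta,\lambda)=(\gamma,\kappa)$, with the same
degrees on both. The diagonal chain is open. Its solution is the identity matrix
plus entries of negative degree, and so it is invertible.
\end{proof}

\begin{theorem}\label{thm:ind}
The modules $M(\gamma,\kappa)$ of tagged permissible curves are indecomposable
and pairwise non-isomorphic.
\end{theorem}

\begin{proof}
Positivity is a partial order on the lines crossing a given arc, since a line is
determined by its ends. By Proposition~\ref{prop:hom}(2), every endomorphism $f$
of $M(\gamma,\kappa)$ is triangular for this order, and $f_{uv}=0$ at each
passage. By (E1) and (E3) its diagonal is constant. So $f$ is a scalar plus a
nilpotent, and the module is indecomposable.

Let $f\colon M(\gamma,\kappa)\to M(\delta,\lambda)$ have an inverse $g$. For a
crossing $x$ of $\gamma$ we have $\sum_yf_{xy}g_{yx}=1$. So for some $y$ both
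$(\ell_x,\ell_y)$ and $(\ell_y,\ell_x)$ are positive. Hence $\ell_x=\ell_y$, and
$\gamma=\delta$ up to inverse. Now $f$ is triangular and invertible, so its
diagonal entries are nonzero, and (E7) gives $\kappa=\lambda$.
\end{proof}

\section{The Auslander-Reiten translation via sliding endpoints}\label{sec:tau}

\subsection{The half rotation}

Let $(\gamma,\kappa)$ be a tagged permissible curve. During the time
$0\le t\le1$, slide every marked point of $X$ equivariantly along the boundary
side on its left to the next marked point. For $\ell\in\LL(\gamma)$, let $\ell_t$
be the geodesic joining the moved ends. If $\ell$ has no marked end, put
$\ell_t=\ell$.

The geodesic $\ell_t$ is the whole intersection of $X$ with a complete geodesic.
So it contains a cone point $p$ if and only if $s_p$ exchanges its ends, and this
does not depend on $t$. Thus no cone point is swept across. It follows that
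$\rho(\gamma)$ is straight and is covered by $\rho\ell:=\ell_1$, which contains
the same cone points as $\ell$.

Let $c$ be the curve covered by $\ell_{1/2}$. Its ends lie at punctures or inside
boundary segments. We write $\surf^\op$ for $\surf$ with the opposite
orientation. Its algebra is $A^\op$, and we denote its modules by $M^\theta_\op$.

\begin{lemma}\label{lem:half}
Every segment of $c$ which does not end at a puncture is a turn. Draw each turn
as an arrow, in the direction in which it is a left turn. This makes $c$ a quiver
of type $\mathbb A$, whose vertices are its crossings and its boundary endpoints.
\begin{enumerate}
\item The crossings of $\gamma$ are those which cannot be reached from a boundary
endpoint by a directed path.
\item The crossings of $\rho(\gamma)$ are those from which no boundary endpoint
can be reached.
\item If $\rho(\gamma)$ crosses an arc, then it is permissible on $\surf^\op$.
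\end{enumerate}
\end{lemma}

\begin{proof}
The arcs crossed by $\ell_t$, and the sides on which it passes their cone points,
are the same for all $0<t<1$. For small $t$, the geodesic $\ell_t$ follows $\ell$
almost to its end $b$. It then turns right around $b$, crossing the arcs at $b$
to the left of $\ell$, until it meets the boundary. By (T1), the first side that
it meets near $b$ is reached by a left turn. This proves the first assertion
and (1).

The arcs crossed by $\ell_t$ but not by $\rho\ell$ are those ending at an end
$b'$ of $\rho\ell$. Taking $t$ close to $1$, we see that $\ell_t$ turns left
around $b'$ all the way from such an arc to the boundary. Conversely, if only
left turns lead from an arc to the boundary, then they all have the vertex $b'$.
This proves (2).

The last arc crossed by $\rho\ell$ does not end at $b'$, but the next side met by
$\ell_t$ does. So the turn between them is a right turn, and $b'$ is the far end
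of that side. This is (T1) on $\surf^\op$. Condition (T2) is inherited from $c$,
and Lemma~\ref{lem:straight} gives (3).
\end{proof}

\subsection{A projective presentation}

Call a crossing of $c$ a \emph{peak} if it is a source of this quiver, and a
\emph{deep} if it is a sink. For a peak or deep $z$ on the arc $i$, let $e_z$ be
the trivial path $e_i$, unless $z$ is tagged. In that case let
$e_z\in\{e_i-\epsilon,\epsilon\}$ be the idempotent on which $\epsilon$ acts as
$\kappa_z$ if $z$ is a peak, and as $1-\kappa_z$ if $z$ is a deep. Define
\[
d\colon\bigoplus_{z\text{ deep}}Ae_z\longrightarrow
\bigoplus_{z'\text{ peak}}Ae_{z'}
\]
to have the component $\pm e_zwe_{z'}$ whenever $c$ contains a directed path $w$
from $z'$ to $z$. The sign records whether $w$ runs forwards or backwards along
$c$. Put $d^*=\Hom_A(d,A)$.

\begin{lemma}\label{lem:pres}
We have $\coker d\cong M(\gamma,\kappa)$ and
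$\coker d^*\cong M^0_\op(\rho(\gamma,\kappa))$.
\end{lemma}

\begin{proof}
Attach an element of $\coker d$ to each crossing of $c$. A peak gets its
generator, a crossing reached from a peak gets the image of that generator along
the path, and a crossing reached from the boundary gets $0$. The relations
imposed by $d$ say exactly that this is consistent at the deeps, and that
$\epsilon z=\kappa_zz$ at tagged deeps.

The span of these elements is a submodule. Indeed, let $\alpha$ be an arrow of
$A$ starting at the arc of a crossing $z$, and look at $c$ on the side of $z$
where $\alpha$ lies. If its arrow there points away from $z$, then that arrow is
$\alpha$, and $\alpha z$ is the next element. If it points towards $z$, then
$z=0$ or $z=\beta z'$, where either $\alpha\beta=0$ or $\alpha=\beta=\epsilon$.
If $c$ ends at a puncture there, then $\alpha z=\kappa_zz$.

By Lemma~\ref{lem:half}(1), the cokernel is therefore spanned by the crossings of
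$\gamma$. The module $M(\gamma,\kappa)$ is generated by the peaks and satisfies
the relations, so it is a quotient of $\coker d$. Comparing dimensions gives the
first isomorphism.

Reversing the orientation of $\surf$ reverses the arrows of $c$, and so exchanges
peaks and deeps. Hence $d^*$ is the map built in the same way from $c$ on
$\surf^\op$, with the tags $1-\kappa$. The same argument, with
Lemma~\ref{lem:half}(2), gives the second isomorphism.
\end{proof}

\begin{theorem}\label{thm:tau}
The module $M=M(\gamma,\kappa)$ is projective if and only if $\rho(\gamma)$
crosses no arc. In all cases, $\tau M\cong M(\rho(\gamma,\kappa))$.
\end{theorem}

\begin{proof}
If $\rho(\gamma)$ crosses no arc, then $c$ has no deep. So $M$ is projective and
both sides are zero.

Otherwise $c$ has a peak and a deep, and hence a directed path from a peak to a
deep. No such path consists of a single passage $(u,v)$. If it did, then going
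outwards $c$ would turn left at $u$ and right at $v$. Its lifts through $u$ and
$v$ would then meet, although they are distinct geodesics exchanged by a
half-turn. So each of these paths contains an ordinary arrow, and the image of
$d$ lies in the radical. Also $d\ne0$, because each component $e_zwe_{z'}$ is a
nonzero combination of basis paths. Therefore $M$ is not projective, and
$\Tr M\neq0$.

The transpose computed from any projective presentation is the direct sum of
$\Tr M$ and a projective module \cite[\S IV.1]{ARS}. But $\coker d^*$ is
indecomposable, by Lemmas~\ref{lem:pres} and~\ref{lem:half}(3) and
Theorem~\ref{thm:ind} for $A^\op$. So it equals $\Tr M$, and
Proposition~\ref{prop:hom}(3) for $A^\op$ gives
\[
\tau M\cong DM^0_\op(\rho(\gamma,\kappa))\cong DM^1_\op(\rho(\gamma,\kappa)).
\]
On $\surf^\op$ a passage $(u,v)$ becomes $(v,u)$, so in $M^1_\op$ we have
$\epsilon v=v+u$ and $\epsilon u=0$. In the dual basis this reads
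$\epsilon u^*=\epsilon v^*=v^*$. The ordinary arrows are reversed by $D$, and the
tags are unchanged. Hence the last module is $M(\rho(\gamma,\kappa))$.
\end{proof}

\section{Intersection numbers and dimensions}\label{sec:int}

Let $(\gamma_1,\kappa_1)$ and $(\gamma_2,\kappa_2)$ be tagged permissible curves.

\begin{lemma}\label{lem:cross}
Let $\ell\in\LL(\gamma_1)$ and $m\in\LL(\gamma_2)$. If $\ell$ and $m$ cross
transversally, then exactly one of the pairs $(\ell,\rho m)$ and $(m,\rho\ell)$
is positive. If $\ell=m$ has no marked end, then both are positive. In all other
cases neither is.
\end{lemma}

\begin{proof}
The case where $\ell=m$ has no marked end is clear, and we exclude it. We first
show that $(\ell,\rho m)$ is positive if and only if the following holds.
\begin{itemize}
\item[$(\dagger)$] The geodesics $\ell_{1/2}$ and $m_{1/2}$ cross a common arc,
and on both sides of it $\ell_{1/2}$ ends strictly to the left of $m_{1/2}$, and
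not on the same boundary side.
\end{itemize}
A marked end of $\ell$ is the right endpoint of the boundary side on which
$\ell_{1/2}$ ends. A marked end of $\rho m$ is the left endpoint of the side on
which $m_{1/2}$ ends. Unmarked ends do not move, and distinct lines cannot share
one. So the two conditions on the ends are equivalent, and it remains to compare
the common arcs. An arc crossed by $\ell$ and $\rho m$ is crossed by
$\ell_{1/2}$ and $m_{1/2}$. Conversely, under $(\dagger)$, the geodesic
$\ell_{1/2}$ turns left and $m_{1/2}$ turns right at both ends of their interval
of common arcs. By Lemma~\ref{lem:half}, these arcs are then crossed by $\ell$
and by $\rho m$.

Next, $\ell$ and $m$ cross if and only if their ends are distinct and linked.
This happens if and only if $\ell_{1/2}$ and $m_{1/2}$ cross and do not end on a
common boundary side. In particular, $(\dagger)$ implies that $\ell$ and $m$
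cross. Conversely, if they do, then $\ell_{1/2}$ and $m_{1/2}$ meet in a tile.
Each cuts off an angle of this tile, so they meet a common side, which must be an
arc. As their ends are linked, $(\dagger)$ holds for exactly one ordering of
$\ell$ and $m$.
\end{proof}

\begin{theorem}\label{thm:int}
For $M_i=M(\gamma_i,\kappa_i)$ we have
\[
\Int((\gamma_1,\kappa_1),(\gamma_2,\kappa_2))
=\dim_\k\Hom(M_1,\tau M_2)+\dim_\k\Hom(M_2,\tau M_1).
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:tau} and Proposition~\ref{prop:hom}(1),
$\dim_\k\Hom(M_1,\tau M_2)$ is the number of orbits of pairs $(\ell,m)$ such that
$(\ell,\rho m)$ is positive and the tags of $\ell$ and $m$ differ at all their
common cone points. By Lemma~\ref{lem:cross}, the right hand side of the formula
is the sum of
\begin{itemize}
\item[(a)] the number of orbits of pairs $(\ell,m)$ which cross away from the
cone points;
\item[(b)] the number of orbits of pairs which cross at a cone point and have
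different tags there;
\item[(c)] the number $2$, if $\gamma_1=\gamma_2$ joins two punctures and the
tags differ at both ends.
\end{itemize}
The orbits in (a) correspond bijectively to the interior intersections
$(t_1,t_2)$ of the geodesic representatives, one of which is pushed off slightly
if $\gamma_1=\gamma_2$. No other representatives have fewer intersections.
Indeed, their lifts, continued by half-turns, have the same ends and the same
cone points as the corresponding lines. So for each pair in (a) these lifts meet
away from the cone points, and different orbits give different $(t_1,t_2)$.

The lines of $\gamma_i$ through a given cone point correspond to the ends of
$\gamma_i$ at that puncture. Two such lines coincide exactly when the curves
issuing from these ends are homotopic. So (b) counts the tagged intersections at
which the curves are not homotopic, and (c) counts the others.
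\end{proof}

Proposition~\ref{prop:surface} and Theorems~\ref{thm:ind}, \ref{thm:tau}
and~\ref{thm:int} together prove Theorem~\ref{thm:A}.

\section{An example}\label{sec:ex}

Let $A$ have one ordinary arrow $\alpha\colon2\to1$ and a special loop $\epsilon$
at $2$. Its surface is a once-punctured triangle. Let $\gamma$ be the permissible
curve with crossings $u,v,w$, where $(u,v)$ is a passage and $\alpha v=w$.

For the pair $(\gamma,\gamma)$ there are three chains. The diagonal is open and
has degree $0$. The entry $(u,v)$ has degree $1$, and is open inwards and closed
outwards. The entry $(v,u)$ has degree $-1$, and is closed inwards and open
outwards. So $M(\gamma)$ has endomorphism ring $\k$. For $\theta=1$, equation
(E4) corrects the diagonal by $f_{vu}=-1$. This gives the isomorphism
\[
M^1(\gamma)\to M(\gamma),\qquad u\mapsto u,\quad v\mapsto v-u,\quad w\mapsto w.
\]
The half rotation of $\gamma$ has one more crossing $y$ with the arc $1$, and its
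quiver is
\[
\partial\longrightarrow y\overset{\alpha}{\longleftarrow}u
\overset{\epsilon}{\longrightarrow}v\overset{\alpha}{\longrightarrow}w
\longrightarrow\partial .
\]
The only peak is $u$ and the only deep is $y$, so $M(\gamma)$ is the cokernel of
$\alpha\colon Ae_1\to Ae_2$. The boundary can be reached from every crossing
except $y$. Hence $\tau M(\gamma)$ is the simple module at $1$, and
$\Hom(M(\gamma),\tau M(\gamma))=0$. This agrees with the fact that $\gamma$ has
no self-intersection.

\begin{thebibliography}{BDMTY}

\bibitem[AB]{AB} C.~Amiot and T.~Br\"ustle, \emph{Derived equivalences between
skew-gentle algebras using orbifolds}, Doc. Math. 27 (2022).

\bibitem[AP]{AP} C.~Amiot and P.-G.~Plamondon, \emph{The cluster category of a
surface with punctures via group actions}, Adv. Math. 389 (2021).

\bibitem[ARS]{ARS} M.~Auslander, I.~Reiten and S.~Smal\o, \emph{Representation
theory of Artin algebras}, Cambridge University Press, 1995.

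\bibitem[BS]{BS} K.~Baur and R.~Coelho Sim\~oes, \emph{A geometric model for the
module category of a gentle algebra}, Int. Math. Res. Not. 2021, 11357--11392.

\bibitem[B]{B} V.~M.~Bondarenko, \emph{Representations of bundles of semichained
sets and their applications}, Algebra i Analiz 3 (1991).

\bibitem[BDMTY]{BDMTY} T.~Br\"ustle, G.~Douville, K.~Mousavand, H.~Thomas and
E.~Y\i ld\i r\i m, \emph{On the combinatorics of gentle algebras}, Canad. J.
Math. 72 (2020).

\bibitem[Ch]{Ch} L.~O.~Chekhov, \emph{Orbifold Riemann surfaces and geodesic
algebras}, arXiv:0911.0214.

\bibitem[CB1]{CB1} W.~Crawley-Boevey, \emph{Maps between representations of
zero-relation algebras}, J. Algebra 126 (1989).

\bibitem[CB2]{CB2} W.~Crawley-Boevey, \emph{Functorial filtrations II: clans and
the Gelfand problem}, J. London Math. Soc. (2) 40 (1989).

\bibitem[De]{De} B.~Deng, \emph{On a problem of Nazarova and Roiter}, Comment.
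Math. Helv. 75 (2000).

\bibitem[G1]{G1} C.~Gei\ss, \emph{Maps between representations of clans},
J. Algebra 218 (1999).

\bibitem[G2]{G2} C.~Gei\ss, \emph{On homomorphisms and generically
$\tau$-regular components for skewed-gentle algebras}, arXiv:2307.10306.

\bibitem[GL]{GL} C.~Gei\ss{} and D.~Labardini-Fragoso, \emph{On the resolution of
kinks of curves on punctured surfaces}, arXiv:2307.11376.

\bibitem[GLW]{GLW} C.~Gei\ss, D.~Labardini-Fragoso and J.~Wilson,
\emph{Laminations of punctured surfaces as $\tau$-regular irreducible
components}, arXiv:2308.00792.

\bibitem[GP]{GP} C.~Gei\ss{} and J.~A.~de la Pe\~na, \emph{Auslander-Reiten
components for clans}, Bol. Soc. Mat. Mexicana (3) 5 (1999).

\bibitem[Ha]{Ha} U.~Hansper, \emph{Classification of the indecomposable finite
dimensional modules of clannish algebras}, PhD thesis, Bielefeld, 2022.

\bibitem[HZZ]{HZZ} P.~He, Y.~Zhou and B.~Zhu, \emph{A geometric model for the
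module category of a skew-gentle algebra}, arXiv:2004.11136.

\bibitem[LSV]{LSV} D.~Labardini-Fragoso, S.~Schroll and Y.~Valdivieso,
\emph{Derived categories of skew-gentle algebras and orbifolds},
arXiv:2006.05836.

\bibitem[OPS]{OPS} S.~Opper, P.-G.~Plamondon and S.~Schroll, \emph{A geometric
model for the derived category of gentle algebras}, arXiv:1801.09659.

\bibitem[PPP]{PPP} Y.~Palu, V.~Pilaud and P.-G.~Plamondon, \emph{Non-kissing and
non-crossing complexes for locally gentle algebras}, arXiv:1807.04730.

\bibitem[QZ]{QZ} Y.~Qiu and Y.~Zhou, \emph{Cluster categories for marked
surfaces: punctured case}, Compos. Math. 153 (2017).

\bibitem[QZZ]{QZZ} Y.~Qiu, C.~Zhang and Y.~Zhou, \emph{Two geometric models for
graded skew-gentle algebras}, arXiv:2212.10369.

\end{thebibliography}

\end{document}
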